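\documentclass[twocolumn,aps,prb,amsmath,amssymb]{revtex4}
\begin{document}

\title{Excitations of bimodal Ising spin glasses on brickwork and
triangular lattices:\\ the $2J$ gap is not universal}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Rigorous bounds are derived for the excitations of planar Ising models
with independent $\pm J$ bonds. Numerical work on the brickwork lattice
has indicated that the number of first excited states per ground state
is proportional to the number of spins $N$, and has led to the
conjecture of a universal energy gap $2J$. We disprove this conjecture.
If the bricks are made $m$ times longer and both signs are equally
likely, the number of first excited states per ground state is at least
$N^{\ln m/\ln16-o(1)}$ and the thermodynamic gap is at most
$2J\ln16/\ln m$. On the triangular lattice the gap is less than $2J$
for concentrations $0.995\le p<1$ of negative bonds, and it tends to
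zero as $p\to1$. On the ordinary brickwork lattice at $p=1/2$, every
coefficient of the low-temperature series for the energy per spin
diverges with $N$ from the eighth order onwards. The leading coefficient
for that lattice is not determined here. The proofs use a ring of
frustrated plaquettes that screens a rare region from all boundary
conditions.
\end{abstract}

\maketitle

\section{introduction}

The energy levels of a bimodal Ising spin glass differ by multiples of
$2J$, so any finite sample has an activated specific heat. An infinite
sample need not have the same activation energy, because the excited
levels may be far more degenerate than the ground state. How far this
lowers the gap in two dimensions has been debated since the 1980s,
mainly on numerical evidence.

On the square lattice a local excitation costs at least $4J$. Saul and
Kardar \cite{SK93} found this value for the gap, whereas Wang and
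Swendsen \cite{WS88} proposed $2J$, with later support from exact
calculations on finite samples \cite{LGM04,AP08}. J\"org {\it et al.}
\cite{JLM06} argued for a power law instead. Thomas, Huse and Middleton
\cite{THM11} obtained $c_v\sim T^3$ from droplet scaling and large
Pfaffian calculations, and a vanishing gap is now the favored scenario
for this lattice \cite{JP11}. These conclusions are not rigorous. We
know of no earlier proof of a gap below $2J$ for independent,
identically distributed $\pm J$ bonds on a two-dimensional lattice.

The brickwork, or honeycomb, lattice was studied by Atisattapong and
Poulter \cite{AP09}. Its local excitations cost $2J$. From samples of
linear size up to $96$, they concluded that the first excited state has
a finite degeneracy per ground state and per spin, so that the
thermodynamic limit causes no difficulty. They attributed the contrast
with the square lattice to the coordination number and to the number of
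colors needed for the plaquettes. They also suggested that the gap is
$2J$ for all planar bimodal spin glasses, and named the triangular
lattice as an example.

We prove three results. The first concerns a brickwork with long bricks
and equally likely signs. Its plaquettes have the same adjacencies as in
Ref.~\onlinecite{AP09}, and its local excitations still cost $2J$.
Nevertheless the degeneracy per ground state and per spin diverges as a
power of $N$, and the gap can be arbitrarily small (Theorem 1). The
second gives the same conclusions on the triangular lattice when most
bonds are negative (Theorem 2). The third concerns the lattice of
Ref.~\onlinecite{AP09} itself, and shows that its low-temperature series
has no term-by-term thermodynamic limit (Theorem 3).

The mechanism is one of rare regions, in the sense of Griffiths
\cite{G69}. Rare strings of defects have been used to explain power laws
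in the density of states of related fermion problems
\cite{MDH02,MEN06}, and the importance of entropy for discrete couplings
is stressed in Refs.~\onlinecite{THM11} and \onlinecite{JR08}. The
obstacle to a proof is that no bond is weak, so a region is strongly
coupled to surroundings about which little is known. We remove this
obstacle with a screening lemma. We then construct regions in which one
excitation gains an entropy proportional to the area.

\section{formalism}

The Hamiltonian is $H=-\sum J_{ij}\sigma_i\sigma_j$, where each bond is
independently $-J$ with probability $p$ and $+J$ otherwise. A sample has
$L\times L$ unit cells and $N$ spins. Its boundary conditions, chosen in
advance, may be free, fixed or periodic in each direction.

Let $E_0$ be the ground-state energy and $M_r$ the number of states with
energy $E_0+2Jr$. With $x=\exp(-2J/kT)$, the internal energy of a sample
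has the expansion $U=E_0+\sum_{r\ge1}U_rx^r$, where
\begin{equation}
U_r=2Jr\,[x^r]\ln\sum_{j\ge0}M_jx^j
\label{e:Ur}
\end{equation}
and $[x^r]$ extracts the coefficient of $x^r$. For example,
$U_1=2JM_1/M_0$. Denoting the disorder average by a bar, we define the
thermal energy and the thermodynamic gap as
\begin{align}
u(T)&=\liminf_{N\to\infty}\ \overline{U-E_0}\,/N,\nonumber\\
\Delta&=\limsup_{T\to0}\ \bigl[-kT\ln\bigl(u(T)/J\bigr)\bigr].
\label{e:gap}
\end{align}
Since $u$ is the integrated specific heat, a law
$c_v\sim T^{-2}\exp(-2J/kT)$ would give $\Delta=2J$.

We define the brickwork lattice $B_m$ by keeping all horizontal bonds of
the square lattice, and keeping the vertical bond from $(X,Y)$ to
$(X,Y+1)$ only if $X\equiv mY$ modulo $2m$. The ordinary brickwork is
$B_1$. We work on the dual graph, which has a vertex for each plaquette
and an edge for each bond. For $B_m$ this is a triangular array of
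points $(i,j)$ with steps
\begin{equation}
a=(1,0),\qquad b=(0,1),\qquad c=(-1,1)
\end{equation}
and their reverses $\bar a,\bar b,\bar c$. A link along $b$ is a single
edge, and a link along $a$ or $c$ consists of $m$ parallel edges. For
the triangular spin lattice the dual graph is the honeycomb.

For a set $K$ of plaquettes, a {\it $K$-join} is a set of edges whose
vertices of odd degree are exactly those of $K$. We use the standard
fact \cite{T77,BMR80} that the unsatisfied bonds of any state have odd
degree exactly at the frustrated plaquettes. A $K$-join has at least
$|K|/2$ edges, with equality just when it is a perfect matching of $K$
by neighboring pairs.

A {\it box} consists of a set $I$ of plaquettes, a surrounding ring
$\Gamma$, and a set of edges $\mathcal E$. It is placed away from the
boundary of the sample.

(a) On $B_m$, the ring is the boundary of a parallelogram in the dual
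array and $I$ is its interior. All plaquettes of $\Gamma$ are
frustrated. The set $\mathcal E$ contains the edges with at least one
end in $\Gamma\cup I$.

(b) On the triangular lattice, $I$ consists of the triangles of a
lattice parallelogram. The ring consists of the outside triangles that
touch it, and these form a cycle of the dual graph. A triangle of
$\Gamma$ is frustrated just when it shares a side with the
parallelogram. The set $\mathcal E$ contains the edges with both ends in
$\Gamma\cup I$.

The set $K$ of frustrated plaquettes in $I$ is the {\it core}. All our
cores have a perfect matching. Reversing the signs of the bonds in one
such matching makes the core empty and affects no other plaquette.

Now fix which bonds outside $\mathcal E$ are unsatisfied, consistently
with some spin state. This prescribes the parity of the number of
unsatisfied edges of $\mathcal E$ at each vertex. We call any
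$A\subset\mathcal E$ with these parities a {\it filling}. Two fillings
differ by a union of cycles, and hence by the reversal of a set of
spins. Every filling therefore occurs, with conditional Gibbs weight
proportional to $x^{|A|}$. Its {\it excess} is $|A|$ minus the least
size of a filling.

Let $Z_K(x)$ be the sum of $x^{\rm excess}$ over fillings. It depends on
the outside condition. We compare it with
\begin{equation}
z_K(x)=\sum_C x^{|C|-|K|/2},
\end{equation}
where $C$ runs over the $K$-joins lying inside $I$. This polynomial does
not depend on the outside. We also call $|C|-|K|/2$ the excess of $C$.

\medskip\noindent
{\bf Lemma 1.} {\it Suppose that $K$ has a perfect matching and lies at
graph distance at least $r+6$ from $\Gamma$. For every outside
condition,
\begin{equation}
Z_K\,z_\emptyset\equiv Z_\emptyset\,z_K\pmod{x^{r+1}}.
\label{e:screen}
\end{equation}
The same holds if $Z_K$ and $Z_\emptyset$ are replaced by the
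polynomials $\sum_jM_jx^j$ of the whole sample, with the core present
and empty respectively.}

\medskip\noindent
{\it Proof.} We assign weights $w$ to the vertices, in the manner of the
dual variables of matching theory \cite{EJ73}. In case (a), put $w=1/2$
on $\Gamma$ and on those outer neighbors of $\Gamma$ whose prescribed
parity is odd. In case (b), put $w=1$ on the frustrated triangles of
$\Gamma$, no two of which are adjacent. In both cases put $w=1/2$ on the
core, if it is present, and $w=0$ elsewhere. Let $W$ be the total
weight.

Every edge $vv'$ of $\mathcal E$ has $w(v)+w(v')\le1$, and every vertex
of positive weight has odd degree in any filling. Call an edge
{\it marginal} if both ends lie in $I\setminus K$, and let $\mu(A)$
count the marginal edges of $A$. Then
\begin{align}
|A|&=\sum_vw(v)\deg_Av+\sum_{vv'\in A}\bigl[1-w(v)-w(v')\bigr]
\nonumber\\
&\ge W+\mu(A).
\label{e:dual}
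\end{align}

We next find a filling with at most $W+3$ edges. It suffices to do so
for the empty core, since a perfect matching of $K$ can then be added.
On a cycle, any parity prescription with an even number of odd vertices
has two complementary solutions. One of them uses at most half of the
edges. The number of odd vertices will always be even, because a filling
exists.

In case (b), all odd vertices lie on the cycle $\Gamma$. Its length is
$2W+6$, which gives the claim.

In case (a), each link of $\Gamma$ is the base of an outward triangle of
the dual array. The apices of these triangles are distinct, and they
account for all outer neighbors of $\Gamma$ except six at the corners.
Divert the cycle through every odd apex. Join each odd one of the other
six neighbors to its corner by one edge, and solve the remaining parity
conditions on the diverted cycle. If there are $n_1$ odd apices and
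$n_2\le6$ other odd neighbors, this uses at most
$(|\Gamma|+n_1)/2+n_2=W+n_2/2$ edges, as required.

By Eq.~(\ref{e:dual}), a filling of excess $j$ thus has at most $j+3$
marginal edges. The same count with weights on the core alone shows that
a join of excess $j$ inside $I$ has at most $j$.

The left side of Eq.~(\ref{e:screen}) counts pairs $(A,C)$ in which $A$
is a filling for the core $K$ and $C$ is an $\emptyset$-join. The right
side counts pairs in which $A$ is a filling for the empty core and $C$
is a $K$-join. For a pair of either kind with total excess at most $r$,
the union $A\cup C$ has at most $r+3$ marginal edges. A path from $K$ to
$\Gamma$ needs at least $r+4$. Hence the components of $A\cup C$ that
meet $K$ lie inside $I$.

Exchange $A$ and $C$ on these components. The result is a pair of the
other kind, with the same union and the same value of $|A|+|C|$.
Applying this to minimal pairs shows that the least value of $|A|+|C|$
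is the same for both kinds. The exchange therefore preserves the total
excess, and it is its own inverse. This proves Eq.~(\ref{e:screen}).

It also shows that the minimal fillings with and without the core differ
in size by $|K|/2$, for every outside condition. We may therefore sum
Eq.~(\ref{e:screen}) over outside conditions, with the same powers of
$x$ on both sides, to obtain the last assertion. $\square$

\medskip
Let $g=1$ for $B_m$ and $g=2$ for the triangular lattice, so that the
smallest local excitation costs $2Jg$. The {\it gain} of a core is
\begin{equation}
G=\frac{[x^g]z_K(x)}{z_K(0)}.
\end{equation}
Below, the constants implied by $O(\cdot)$ may depend on all fixed
parameters, but not on the size parameter $h$.

\medskip\noindent
{\bf Lemma 2.} {\it Suppose that for each large even $h$ there is a box
of diameter $O(h^2)$ whose core satisfies Lemma 1 with $r=g$. Let $G$ be
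its gain and $P$ the probability of its frustration pattern on
$\Gamma\cup I$. Assume that
\begin{equation}
G\ge e^{\gamma h^3-O(h^2)},\qquad P\ge e^{-\kappa h^3-O(h^2)},
\label{e:GP}
\end{equation}
with $\gamma,\kappa>0$, and put $\alpha=\kappa/\gamma$. Then, for every
$\eta>0$,
\begin{equation}
M_g/M_0\ge N^{1/\alpha-\eta}
\label{e:M}
\end{equation}
with probability tending to one as $N\to\infty$. Moreover,
\begin{equation}
\Delta\le2Jg\alpha .
\label{e:D}
\end{equation}}

\noindent
{\it Proof.} The dual graph has no cycle of length at most $g$, so
$z_\emptyset\equiv1$ modulo $x^{g+1}$. All coefficients in
Eq.~(\ref{e:screen}) are nonnegative. Consequently
\begin{equation}
[x^g]Z_K(x)\ge G\,Z_K(0)
\label{e:local}
\end{equation}
for every outside condition. Likewise $M_g\ge GM_0$ in any sample that
contains the pattern.

For some constant $c_0>0$, a large sample has room for $c_0N/h^4$ boxes
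involving disjoint sets of bonds. Fix a small $\eta'>0$ and choose $h$
with $\kappa h^3=(1-\eta')\ln N+O(h^2)$. The probability that none of
these positions carries the pattern is at most
$\exp(-c_0NP/h^4)$, which tends to zero. Since
$G\ge N^{(1-\eta')/\alpha-o(1)}$, this proves Eq.~(\ref{e:M}).

For the gap, fix a low temperature and choose $h$ so that $Gx^g\ge1$ and
$\gamma h^3=2Jg/kT+O(h^2)$. By Eq.~(\ref{e:local}), a box with the
pattern has a minimal filling with conditional probability at most
$1/(1+Gx^g)\le1/2$. In any spin state, the fillings of all the boxes can
be made minimal at the same time. Thus $H-E_0$ is at least $2J$ times
the sum of their excesses. Taking thermal and disorder averages, and
letting $N\to\infty$ at fixed $h$, gives
\begin{equation}
u(T)\ge\frac{c_0JP}{h^4}
\ge J\exp\left[-\frac{2Jg\alpha}{kT}-O(T^{-2/3})\right].
\end{equation}
This proves Eq.~(\ref{e:D}). $\square$

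\section{results}

Each core below has width of order $h^2$ and height of order $h$. The
ring and the other boundary details involve $O(h^2)$ plaquettes, so they
do not affect $\gamma$ or $\kappa$. We begin with long bricks.

\medskip\noindent
{\bf Theorem 1.} {\it On $B_m$, with $m\ge2$ and $0<p<1$,
Eqs.~(\ref{e:M}) and (\ref{e:D}) hold with $g=1$ and
\begin{equation}
\alpha=\frac{4}{\ln m}\ln\frac{2}{1-|1-2p|^m}.
\end{equation}
At $p=1/2$ this is $\alpha=\ln16/\ln m$. In that case, for every
$m\ge17$, the ratio $M_1/(NM_0)$ diverges in probability at least as a
power of $N$, and $\Delta<2J$.}

\medskip\noindent
{\it Proof.} The core is a folded chain of frustrated plaquettes. For
$0\le l<h^2$, let lane $l$ consist of the points
\begin{equation}
(2l-\lfloor j/2\rfloor,\ j),\qquad0\le j<2h.
\end{equation}
Its steps alternate between $b$ and $c$, beginning and ending with $b$.
Different lanes are not adjacent.

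For even $l$, join the top of lane $l$ to the top of lane $l+1$ by the
steps $b\,a\,\bar c$. For odd $l<h^2-1$, join their bottoms by
$\bar c\,a\,b$. Each connection adds two points. Finally, with
$q=2h^2-2$, attach to $(0,0)$ the tail
$\bar b\,\bar c^{\,2}a^{q-2}\,b$. The tail adds an even number $q+2$ of
points. It runs along the row $j=-3$ and ends at $(q,-2)$.

Let $K$ be the set of all these points. They form one chain in which
only consecutive points are adjacent. Its ends are $(q,-2)$ and $(q,0)$.

A perfect matching of $K$ must use the first, third, fifth, \dots\ links
of the chain. Within the lanes these are the $b$ links, which are single
edges. Only $O(h^2)$ links lie outside the lanes, so
$1\le z_K(0)\le m^{O(h^2)}$.

Now use instead the second, fourth, sixth, \dots\ links, and connect the
two ends by two edges through $(q,-1)$. This is a $K$-join with
$|K|/2+1$ edges. It contains all $h^2(h-1)$ of the $c$ links in the
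lanes, each of which can be realized in $m$ ways. Hence
$G\ge m^{h^3-O(h^2)}$, and we may take $\gamma=\ln m$.

The core, with the margin required by Lemma 1, fits in a box of
$4h^3+O(h^2)$ plaquettes. Assign to each plaquette the $m$ bonds of its
link in direction $a$. Reveal all unassigned bonds first, and then the
assigned ones in order of increasing $i$. At each step, the frustration
of the current plaquette is decided by the product of $m$ new signs.
Either outcome has probability at least $(1-|1-2p|^m)/2$. Thus
$\kappa=4\ln[2/(1-|1-2p|^m)]$ is admissible, and Lemma 2 applies.
$\square$

\medskip
On the triangular lattice there are no parallel edges to supply the
entropy. We obtain it from the fluctuations of lattice paths. Put
$\varepsilon=1-p$ and, for even $d\ge4$,
\begin{align}
\gamma_d&=\ln\left[\frac{4}{d+1}\cos^2\frac{\pi}{2d+2}
\left(2\cos\frac{\pi}{d+1}\right)^{2d}\right],\nonumber\\
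\kappa_d&=\ln\frac1\varepsilon+\frac32\,d(2d+1)\ln\frac1p .
\label{e:gk}
\end{align}

\noindent
{\bf Theorem 2.} {\it On the triangular lattice with $0<p<1$,
Eqs.~(\ref{e:M}) and (\ref{e:D}) hold with $g=2$ and
$\alpha=\min_d\kappa_d/\gamma_d$. If $0.995\le p<1$, then $\alpha<1/2$.
In that range $M_2/(N^2M_0)$ diverges in probability and $\Delta<2J$.
For all sufficiently small $\varepsilon$,
\begin{equation}
\Delta\le10J\sqrt{\varepsilon\ln(1/\varepsilon)}.
\label{e:small}
\end{equation}}

\noindent
{\it Proof.} We use the familiar description of honeycomb matchings by
nonintersecting paths \cite{BH82,F84}. Group the triangles into pairs
sharing a horizontal bond, and call each pair a node. The nodes are
labeled $v=(y,t)$ with $y+t$ even. The node $v$ consists of a lower
triangle $v^-$ and an upper triangle $v^+$, joined by an internal edge.
The other two neighbors of $v^+$ are $(y\pm1,t+1)^-$.

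Let $n=h^2$, and let $\Omega$ be the rectangle of nodes with
\begin{equation}
0\le y\le d(n+3),\qquad-d\le t\le h(2d+1)+d.
\end{equation}
For $0\le l<h$, layer $l$ extends from $t_l=l(2d+1)$ to $t_l+2d$. It has
$n+2$ slots, at positions
\begin{equation}
y_{lj}=dj+(l\bmod2),\qquad1\le j\le n+2.
\end{equation}
Each slot has a bottom node $(y_{lj},t_l)$ and a top node
$(y_{lj},t_l+2d)$.

In an even layer, call the bottom nodes of slots $1,\dots,n$ sources and
the top nodes of slots $3,\dots,n+2$ sinks. In an odd layer, the sources
are the bottom nodes of slots $3,\dots,n+2$ and the sinks are the top
nodes of slots $1,\dots,n$. The core $K$ consists of all triangles of
$\Omega$, except $v^-$ for each source and $v^+$ for each sink.

Perfect matchings of $K$ correspond to families of disjoint paths in
$\Omega$, with steps $(\pm1,1)$, that run from the sources to the sinks.
Nodes on no path use their internal edge. The $n$ sinks of layer $0$ can
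be reached only from its $n$ sources, so all paths starting in that
layer end there. By induction the same is true in every layer. Within a
layer, the $n$ paths have $2d$ steps each and a total displacement of
$\pm2dn$. They must all be straight diagonal lines. Thus $z_K(0)=1$.

To construct excited joins, connect the bottom node of {\it every} slot
to the top node of the same slot, by any path confined to
$-d/2<y-y_{lj}\le d/2$. These paths are disjoint. At each interface
between layers, two slots have neither a sink below nor a source above.
Continue these two paths across the interface by one step.

Loose ends now remain only in slots $n+1$ and $n+2$, at the bottom of
the first layer and at the top of the last. Extend each of these two
pairs of ends through $d/2$ converging steps until they meet at a node.
Add the internal edges of the two meeting nodes and of all unvisited
nodes. Two triangles of $K$ then have degree three and all the others
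have degree one. We have a $K$-join with $|K|/2+2$ edges.

The choices in one slot are the closed walks of $2d$ steps on a segment
of $d$ sites, starting from site $d/2$. Diagonalizing the adjacency
matrix of the segment gives their number as
\begin{equation}
\frac{2}{d+1}\sum_{s=1}^d\sin^2\frac{\pi sd}{2d+2}
\left(2\cos\frac{\pi s}{d+1}\right)^{2d}.
\end{equation}
All terms are nonnegative, and those with $s=1$ and $s=d$ add up to
$e^{\gamma_d}$. There are more than $h^3$ slots, so
$G\ge e^{\gamma_dh^3}$.

The rectangle has $d(2d+1)h^3/2+O(h^2)$ nodes, with three bonds per
node. A box with two horizontal sides encloses it using $O(h^2)$ further
triangles. To realize the pattern, first make every bond of the box
negative, so that every triangle is frustrated. At the interfaces
between layers, the triangles omitted from $K$ form $n(h-1)$ adjacent
pairs. Make the bond within each pair positive.

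The pattern is now correct on the nodes of $\Omega$ with
$0<t<h(2d+1)-1$. The rest of the box is a collar of $O(h^2)$ triangles,
each connected to the exterior within the collar. Choose a spanning
forest of the collar rooted in the exterior. Working from the leaves
toward the roots, correct each triangle, if necessary, by reversing the
bond to its parent. We obtain one admissible bond configuration with
$h^3+O(h^2)$ positive bonds. Its probability gives
$P\ge e^{-\kappa_dh^3-O(h^2)}$, and Lemma 2 applies.

It remains to estimate $\alpha$. For $d\ge14$,
\begin{equation}
\gamma_d\ge1.342\,d-\ln\frac{d+1}{4}-0.011\ge1.2\,d.
\end{equation}
It is therefore enough to find an even $d\ge14$ with $\kappa_d<0.6\,d$.
For $0.002\le\varepsilon\le0.005$, take $d=14$. The function
$\kappa_{14}$ is convex in $\varepsilon$, and its values at the two
endpoints are below $7.44$ and $8.36$. Both are less than $8.4$.

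For $\varepsilon\le0.002$, put $\lambda=\ln(1/\varepsilon)$ and take the
least even $d\ge2\lambda$. Then $d\ge14$ and
\begin{equation}
\frac{\kappa_d}{d}\le\frac12+\frac32(4\lambda+5)(1.002\,\varepsilon)
<0.6,
\end{equation}
since the middle expression is largest at $\varepsilon=0.002$.

Finally, as $\varepsilon\to0$, take $d\sim\sqrt{\lambda/(3\varepsilon)}$.
Then $\kappa_d\sim2\lambda$ and $\gamma_d\sim2d\ln2$, so that
$\alpha\le(1+o(1))\sqrt{3\varepsilon\lambda}/\ln2$. Since
$4\sqrt3/\ln2<10$, Eq.~(\ref{e:small}) follows. $\square$

\medskip
We now turn to the ordinary brickwork. The cores that we have for this
lattice are too rare to dominate $M_1/M_0$. However, Lemma 1 holds to
any fixed order, and they do control the size of the higher
coefficients from below.

\medskip\noindent
{\bf Theorem 3.} {\it On $B_1$ at $p=1/2$, for every fixed $r\ge1$ and
$\eta>0$,
\begin{equation}
|U_r|\ge J\,N^{2r/15-\eta}
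\end{equation}
with probability tending to one. In particular, $|U_r|/N$ diverges in
probability for every $r\ge8$.}

\medskip\noindent
{\it Proof.} Consider the two rhombi
\begin{align}
&\{(0,2),(1,2),(0,3),(1,3)\},\nonumber\\
&\{(2,1),(3,1),(3,0),(4,0)\}.
\end{align}
For $0\le l<h$, lane $l$ consists of their translates by $(3s,5l)$ with
$0\le s<h^2$. Consecutive rhombi in a lane are joined by exactly one
edge, and there are no other contacts between rhombi. Each rhombus is
entered and left at its first two listed points. The lane runs from
$S_l=(0,5l+2)$ to $S'_l=(3h^2,5l+1)$.

For even $l$, join $S'_l$ to $S'_{l+1}$ by the steps
$b\,a^3b^3c^2\,\bar a\,\bar b$. For odd $l<h-1$, join $S_l$ to $S_{l+1}$
by $\bar a\,c^2b^3a^3$. These connections add ten and eight points
respectively. Attach the single point $(-1,2)$ to $S_0$. Attach to
$S_{h-1}$ the tail $\bar a^{\,5}\,\bar b^{\,5h-6}\,\bar c\,a$, which
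adds an odd number $5h+1$ of points and ends at $(-3,2)$. These additions
create no further adjacencies.

The resulting core $K$ is a string of $\rho=2h^3$ rhombi. With the
margin required by Lemma 1, it fits in a box of $15h^3+O(h^2)$
plaquettes. Every edge within $K$ that is not in a rhombus is a bridge,
meaning that its removal disconnects $K$. Once the set of covered
vertices is given, parity decides whether a bridge belongs to a
matching.

Write $z_K=\sum_j\zeta_jx^j$. Starting from the end $(-1,2)$, we see
that a perfect matching uses both bridges at every rhombus and pairs the
two remaining points. Thus $\zeta_0=1$. If the two ends are instead
joined through $(-2,2)$, each rhombus can be matched internally in two
ways. Thus $\zeta_1\ge2^\rho$.

We also need an upper bound. Let a $K$-join of excess $j$ have $e$ edges
that are not contained in $K$. Counting degrees gives
\begin{equation}
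e+\sum_{v\in K}(\deg v-1)\le2j.
\end{equation}
Hence at most $3j$ edges either are not contained in $K$ or meet a
vertex of $K$ with degree at least three. Given these edges, the others
form a perfect matching of the untouched vertices of $K$. This leaves at
most two choices per rhombus, so
\begin{equation}
\zeta_j\le O(h^{9j})\,2^\rho .
\end{equation}

By Lemma 1 and Eq.~(\ref{e:Ur}), replacing the empty core by $K$ changes
the value of $U_r$ for the whole sample by
\begin{equation}
\theta=2Jr\,[x^r](\ln z_K-\ln z_\emptyset),
\end{equation}
whatever the other bonds may be. The coefficient $[x^r]\ln z_K$ equals
$(-1)^{r-1}\zeta_1^r/r$ plus a fixed linear combination of products of
fewer than $r$ of the $\zeta_j$, with $j\le r$. The coefficient
$[x^r]\ln z_\emptyset$ is bounded by a power of $h$. Therefore
$|\theta|\ge J\,2^{\rho r}$ for large $h$.

Place $c_0N/h^4$ disjoint boxes in the sample. Call one active if its
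ring is frustrated and its core is either $K$ or empty. At $p=1/2$, the
exposure argument of Theorem 1 shows that this has probability
$2^{-15h^3-O(h^2)}$. Choose $h$ with
$15h^3\ln2=(1-\eta')\ln N+O(h^2)$. The number $\nu$ of active boxes then
tends to infinity in probability.

In each active box, reversing the bonds of the perfect matching of $K$
interchanges the two cores. It preserves both the disorder distribution
and the set of active boxes. Condition on the bond configuration up to
these reversals. Then $U_r$ is a constant plus $\theta$ times a binomial
variable with parameters $\nu$ and $1/2$. At most one value of that
variable gives $|U_r|<|\theta|/2$, and any one value has probability at
most $\nu^{-1/2}$. Since
$|\theta|\ge JN^{(1-\eta')2r/15-o(1)}$, the theorem follows. $\square$

\section{conclusions}

Planar Ising models with independent $\pm J$ bonds have no universal
$2J$ gap, and their gaps have no common positive lower bound. This is
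already true for equally likely signs, on periodic lattices with
coordination number at most three. It is also true on the triangular
lattice alone as the concentration varies. In both families the number
of lowest local excitations per ground state can exceed any prescribed
power of $N$. These bounds hold with probability tending to one, so they
describe typical samples and not merely disorder averages.

The lattices $B_m$ all need three colors for their plaquettes and all
have local excitations of energy $2J$. These properties therefore do not
ensure a finite degeneracy per spin. Even on $B_1$, the thermodynamic
limit cannot be taken order by order in $\exp(-2J/kT)$.

We have not decided whether $M_1/(NM_0)$ remains finite on $B_1$ at
$p=1/2$. By Lemma 2, a family of cores with $\kappa<\gamma$ would show
that it does not; the family used in Theorem 3 has $\kappa/\gamma=15/2$.
Our results also give only upper bounds on $\Delta$. They do not
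establish the power law expected for the square lattice \cite{THM11},
and they give no useful bound for the triangular lattice at $p=1/2$.
Finally, the regions constructed here appear only in extremely large
samples, so there is no conflict with the finite-size data of
Ref.~\onlinecite{AP09}.

\end{document}
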